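\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GUE}{\mathrm{GUE}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{tthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}

\title{A short proof of the cutoff profile of ASEP on a segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bufetov and Nejjar that the Asymmetric Simple Exclusion Process (ASEP) on a segment of length $N$, at any density in $(0,1)$, has cutoff window $N^{1/3}$ and cutoff profile $1-F_{\GUE}$. The proof rests on two random operations, deleting particles and filling holes, which commute with the dynamics by detailed balance. Applied one after the other, they reduce the problem to the Tracy--Widom theorem for step initial data. Everything else is an elementary argument about finite Markov chains.
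\end{abstract}

\maketitle

\section{Introduction}

Write $[a;b]$ for the set of integers from $a$ to $b$, and let $\Omega^{N,k}$ be the set of $\xi\in\{0,1\}^{[1;N]}$ with exactly $k$ ones. Ones are called particles and zeros are called holes. Fix $p\in(1/2,1]$ and put $q=1-p$. ASEP on $[1;N]$ is the continuous time Markov chain on $\Omega^{N,k}$ in which every adjacent pair $10$ turns into $01$ at rate $p$, and every adjacent pair $01$ turns into $10$ at rate $q$.

Let $P_t^\xi$ be the distribution of this chain at time $t$ when it starts at $\xi$, and let $\pi_{N,k}$ be its stationary measure. We study the worst-case distance
\[
d^{N,k}(t):=\max_{\xi\in\Omega^{N,k}}\|P_t^\xi-\pi_{N,k}\|_{\mathrm{TV}}
=\max_{\xi\in\Omega^{N,k}}\ \max_{A\subset\Omega^{N,k}}|P_t^\xi(A)-\pi_{N,k}(A)|
\]
at the times
\[
g(k,c):=\frac{(\sqrt{k}+\sqrt{N-k})^2+cN^{1/3}}{p-q},\qquad c\in\R .
\]
Our aim is a simple proof of the following result of Bufetov--Nejjar \cite[Theorem 1]{BN}.

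\begin{tthm}\label{main}
Suppose that $k_N/N\to\alpha\in(0,1)$. Then, for every $c\in\R$,
\[
\lim_{N\to\infty}d^{N,k_N}(g(k_N,c))=1-F_{\GUE}(cf(\alpha)),
\qquad
f(\alpha):=\frac{(\alpha(1-\alpha))^{1/6}}{(\sqrt{\alpha}+\sqrt{1-\alpha})^{4/3}},
\]
where $F_{\GUE}$ is the $\GUE$ Tracy--Widom distribution function.
\end{tthm}
\begin{proof}
Combine Theorem \ref{upper} of Section \ref{uppersec} with Theorem \ref{lower} of Section \ref{lowersec}.
\end{proof}

\subsection{Historic overview}

For background on cutoff, see \cite[Chapter 18]{LPW}. Benjamini--Berger--Hoffman--Mossel \cite{BBHM} showed that ASEP on a segment mixes in linear time, and Labb\'e--Lacoin \cite{LL} proved cutoff.

For $q=0$, Theorem \ref{main} goes back to Angel--Holroyd--Romik \cite{AHR}. They obtained the process on a segment from the process on $\Z$ by two deterministic maps, the cut-off and push-back operators, and then applied Johansson's theorem \cite{Jo}. These maps do not commute with the dynamics when $q>0$. The proof in \cite{BN} uses instead the multi-species ASEP and an anti-involution of the Hecke algebra, together with a hitting time estimate from \cite{BBHM}. Zhang \cite{Zh} found the profile of the multi-species chain, also through the Hecke algebra, and noted that his method gives another proof of Theorem \ref{main}.

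The closest work to ours is that of Henriquez Bernal--Nejjar \cite{HN}, who gave a proof without Hecke algebras. Their tools are second class particles, the censoring inequality, and estimates on the number of overtaking holes and second class particles. Their method also gives profiles for other initial conditions, which we do not consider.

\subsection{Our tools and further questions}

The idea is that the argument of \cite{AHR} extends to $q>0$ once its two maps are made random. Start from step initial data on the larger segment $[1-M;N+M]$. Delete $M$ particles, then fill $M$ holes, choosing them each time according to a stationary measure of ASEP. Both operations commute with the dynamics. At time $0$ they produce a configuration which, by monotonicity, approaches the ground state no faster than any configuration on $[1;N]$. At time $t$ they produce a configuration close to the ground state, provided that slightly more than $k$ particles have passed slightly beyond the site $N-k$. The Tracy--Widom theorem \cite{TW09} gives the limiting probability of this last event.

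That theorem is the only result about ASEP which we use without proof. In particular, we need no multi-species process, Hecke algebra, censoring inequality or overtaking estimate, and no earlier bound on mixing or hitting times.

Several ingredients are known, and we reprove them because the proofs are short. The commutation relation (Proposition \ref{commute}) is a Markov form of the quantum group symmetry of ASEP, see Sandow--Sch\"utz \cite{SS}. It is also a two-color, finite version of the Mallows coloring of Borodin--Bufetov \cite[Section 3]{BB}, and the same reversibility argument was used by Bal\'azs--Sepp\"al\"ainen \cite{BS}. Bounding $d^{N,k}$ by a hitting time is an idea of \cite{BBHM}. The lower bound follows \cite{BN}, and the estimate \eqref{tail} is as in \cite{Zh}. What we contribute is the argument of Section \ref{keyproof}, which applies the commutation relation once to particles and once to holes. It was suggested by \cite{AHR} and by the two Mallows elements in \cite{BN}.

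Our comparison with step initial data, namely Theorem \ref{key}, Proposition \ref{hit} and \eqref{lowerineq}, is non-asymptotic, and its error terms do not depend on $N$ or $k$. They do deteriorate as $p\downarrow1/2$. It would be interesting to know how far the method reaches in the weakly asymmetric regime.

\section{Preliminaries}

Throughout, $1\le k\le N-1$. Configurations with $m$ particles on any segment of $n$ sites are identified with words in $\Omega^{n,m}$.

\subsection{Basic coupling and height functions}

Give each bond $(x,x+1)$ of $\Z$ two Poisson clocks, of rates $p$ and $q$, all clocks being independent. A ring of the first turns $10$ into $01$ on that bond, and a ring of the second turns $01$ into $10$. ASEP on a segment uses the bonds with both ends in the segment. All ASEPs below are driven by these same clocks; this is the \emph{basic coupling}.

The \emph{height} $h_\xi(x)$ is the number of particles of $\xi$ strictly to the right of $x$. A ring at $(x,x+1)$ can change the height only at $x$. Checking the four possible pairs shows that the new value is
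\begin{equation}\label{rule}
\min\{h(x-1),\,h(x+1)+1\}\qquad\text{or}\qquad\max\{h(x-1)-1,\,h(x+1)\},
\end{equation}
for the clock of rate $p$ or $q$ respectively.

\begin{prop}\label{compare}
Let $\omega_t,\omega'_t$ be ASEPs on two segments containing $[1;N]$, and let $a\in\Z$. Suppose that $h_{\omega_t}(x)\le h_{\omega'_t}(x)+a$ holds for all $x\in[0;N]$ when $t=0$, and for all $t\geq0$ when $x\in\{0,N\}$. Then it holds for all $x\in[0;N]$ and $t\ge0$.
\end{prop}
\begin{proof}
At $x\in[1;N-1]$, both heights are updated at the same times by the same rule \eqref{rule}. These rules are nondecreasing in $h$ and commute with adding a constant. The claim follows by induction on the rings.
\end{proof}

Let $\xi^0=\mathbf 1_{[1;k]}$ and $\xi^1=\mathbf 1_{[N-k+1;N]}$. These have the smallest and the largest height function in $\Omega^{N,k}$. We write $\xi^0_t$ for the ASEP on $[1;N]$ started at $\xi^0$.

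\subsection{Invariant measure}

The \emph{energy} of $\xi\in\Omega^{n,m}$ is
\[
\En(\xi):=\#\{(i,j): i<j,\ \xi(i)=1,\ \xi(j)=0\}.
\]
It vanishes only at the \emph{ground state} $\xi^{\mathrm{gr}}$, which has all its particles packed to the right. A jump to the right lowers the energy by one and raises one height by one, and $\xi^{\mathrm{gr}}$ can be reached from any $\xi$ by such jumps. Hence
\begin{equation}\label{area}
\En(\xi)=\sum_x\big(h_{\xi^{\mathrm{gr}}}(x)-h_\xi(x)\big),
\end{equation}
where the sum is over the bonds $(x,x+1)$ of the segment and every term is nonnegative.

If $\En(\xi)\le L$, then the leftmost particle has at most $L$ holes to its right, and the rightmost hole has at most $L$ particles to its left. Thus
\begin{equation}\label{sorted}
\En(\xi)\le L\ \Longrightarrow\
\begin{cases}
\text{all ones of $\xi$ are among its last $m+L$ letters,}\\
\text{all zeros of $\xi$ are among its first $n-m+L$ letters.}
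\end{cases}
\end{equation}

Put $Q=q/p\in[0,1)$, with the convention $0^0=1$. The probability measure $\pi_{n,m}(\xi)=Q^{\En(\xi)}/Z_{n,m}$ satisfies detailed balance across each bond, so it is the stationary measure.

Record, for each particle of $\xi$, the number of holes to its right. This gives a partition of the integer $\En(\xi)$, which determines $\xi$. So at most $\mathsf p(j)$ configurations have energy $j$, where $\mathsf p(j)$ is the number of partitions of $j$. It follows that
\[
1\le Z_{n,m}\le Z:=\sum_{j\ge0}\mathsf p(j)Q^j=\prod_{i\ge1}(1-Q^i)^{-1}<\infty .
\]
For all $n,m$ and all integers $L\geq 0$ we therefore have
\begin{equation}\label{tail}
\pi_{n,m}(\En>L)\le\eps_L:=\sum_{j>L}\mathsf p(j)Q^j,\qquad\text{and}\qquad\lim_{L\to\infty}\eps_L=0 .
\end{equation}

\subsection{ASEP with step initial data}

Let $H_t$ be the height function of ASEP on $\Z$ started with particles at all sites $\le k$ and holes elsewhere. For $M\ge1$, let $\eta^M_t$ be the ASEP on
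\[
J_M:=[1-M;N+M]
\]
started at $\mathbf 1_{[1-M;k]}$. Fix $t$. Almost surely there are a bond to the left of $0$ and a bond to the right of $N$ whose clocks do not ring by time $t$. Until then, both processes move only between these two bonds. Consequently, almost surely,
\begin{equation}\label{approx}
h_{\eta^M_t}=H_t\ \text{ on $J_M$, for all large $M$.}
\end{equation}

The function $F_{\GUE}(s)$ is the Fredholm determinant $\det(I-K_{\mathrm{Airy}})$ on $L^2(s,\infty)$, see \cite{TW94}. It is continuous. We quote the Tracy--Widom theorem with space reflected, so that the drift is to the right.

\begin{tthm}[{\cite[Theorem 3]{TW09}}]\label{TW}
Consider ASEP on $\Z$ with particles started at $x_m(0)=-m$, $m\ge1$. Put $\sigma=m/u$. For each $s\in\R$, uniformly for $\sigma$ in compact subsets of $(0,1)$,
\[
\lim_{u\to\infty}\Pb\Big(x_m\big(\tfrac{u}{p-q}\big)\ge u-2\sqrt{mu}-s\,\sigma^{-1/6}(1-\sqrt\sigma)^{2/3}u^{1/3}\Big)=F_{\GUE}(s).
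\]
\end{tthm}

\begin{cor}\label{cor}
Let $k=k_N$ with $k_N/N\to\alpha\in(0,1)$. For fixed $a,b\in\Z$ and $c\in\R$,
\[
\lim_{N\to\infty}\Pb\big(H_{g(k,c)}(N-k+b)\ge k+a\big)=F_{\GUE}(cf(\alpha)).
\]
\end{cor}
\begin{proof}
Put $T=(\sqrt k+\sqrt{N-k})^2$, $u=T+cN^{1/3}$ and $m=k+a$. After a shift of space by $k+1$, the event is $\{x_m(u/(p-q))\ge N-2k+b\}$. With $D=(\sqrt\alpha+\sqrt{1-\alpha})^2$, we have
\[
u/N\to D,\qquad \sigma\to\alpha/D\in(0,1),\qquad 1-\sqrt\sigma\to\sqrt{(1-\alpha)/D}.
\]
Since $T-2\sqrt{kT}=N-2k$, a first order expansion around $(T,k)$ gives
\[
u-2\sqrt{mu}=N-2k+(1-\sqrt\sigma)\,cN^{1/3}+o(N^{1/3}).
\]
So our event is the one in Theorem \ref{TW}, with
\[
s=c\,\sigma^{1/6}(1-\sqrt\sigma)^{1/3}(N/u)^{1/3}+o(1)\longrightarrow c\,(\alpha(1-\alpha))^{1/6}D^{-2/3}=cf(\alpha).
\]
The dependence of $s$ on $N$ is harmless, because the events are monotone in $s$ and $F_{\GUE}$ is continuous.
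\end{proof}

\section{Upper bound}\label{uppersec}

In this section we prove one half of Theorem \ref{main}.

\begin{tthm}\label{upper}
If $k_N/N\to\alpha\in(0,1)$ and $c\in\R$, then
\[
\limsup_{N\to\infty}d^{N,k_N}(g(k_N,c))\le1-F_{\GUE}(cf(\alpha)).
\]
\end{tthm}

The main step is the following inequality, which is proved in Section \ref{keyproof}.

\begin{tthm}\label{key}
For all $N,k$, all $t\ge0$ and all integers $L\ge0$,
\[
\Pb\big(\En(\xi^0_t)\le L\big)\ge\Pb\big(H_t(N-k+L)\ge k+L\big)-2\eps_L .
\]
\end{tthm}

Once the energy is bounded, only a bounded amount of time is needed to mix.

\begin{prop}\label{hit}
There is a constant $C_L$, depending only on $p$ and $L$, such that for all $t\ge0$ and $s>0$,
\[
d^{N,k}(t+s)\le\Pb\big(\En(\xi^0_t)>L\big)+C_L/s .
\]
\end{prop}
\begin{proof}
Let $\mathfrak h$ be the first time at which $\xi^0_t=\xi^1$. By Proposition \ref{compare}, every ASEP on $\Omega^{N,k}$ is at $\xi^1$ at time $\mathfrak h$, and so all of them agree afterwards. This includes a stationary one, whence $d^{N,k}(t+s)\le\Pb(\mathfrak h>t+s)$. By the Markov property at time $t$ and Markov's inequality, it suffices to show that the mean time to reach $\xi^1$ from a state of energy at most $L$ is at most $C_L$.

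If $q=0$, the energy drops at rate at least $1$ until it vanishes, and $C_L=L$ works.

If $q>0$, the chain is irreducible. Let $\En(\xi)\le L$, and let $\xi'$ be obtained from $\xi$ by one jump to the right. The transition $\xi\to\xi'$ occurs with long-run frequency $p\,\pi_{N,k}(\xi)\ge pQ^L/Z$. The periods between its successive occurrences are i.i.d., so their mean length is at most $Z/(pQ^L)$. Each period contains a passage from $\xi$ to $\xi'$, so the same bound holds for the mean time to reach $\xi'$ from $\xi$. Adding these bounds along a path of at most $L$ right jumps to $\xi^1$, we may take $C_L=LZ/(pQ^L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $L$ and $\delta>0$. Use Proposition \ref{hit} with $t=g(k_N,c-\delta)$ and $s=\delta N^{1/3}/(p-q)$. By Theorem \ref{key} and Corollary \ref{cor},
\[
\limsup_{N\to\infty}d^{N,k_N}(g(k_N,c))\le1-F_{\GUE}((c-\delta)f(\alpha))+2\eps_L .
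\]
Now let $L\to\infty$ and $\delta\to0$.
\end{proof}

\section{Lower bound}\label{lowersec}

The other half of Theorem \ref{main} needs only monotonicity.

\begin{tthm}\label{lower}
If $k_N/N\to\alpha\in(0,1)$ and $c\in\R$, then
\[
\liminf_{N\to\infty}d^{N,k_N}(g(k_N,c))\ge1-F_{\GUE}(cf(\alpha)).
\]
\end{tthm}
\begin{proof}
The heights of $\xi^0_t$ and $\eta^M_t$ agree on $[0;N]$ at time $0$. At all times $h_{\xi^0_t}(N)=0\le h_{\eta^M_t}(N)$. Also $h_{\xi^0_t}(0)=k\le h_{\eta^M_t}(0)$, since at most $M$ of the $k+M$ particles of $\eta^M_t$ fit on the sites $\le0$. Proposition \ref{compare} and \eqref{approx} give $h_{\xi^0_t}\le H_t$ on $[0;N]$.

Let $L\le N-k$. If $\En(\xi^0_t)\le L$, then $h_{\xi^0_t}(N-k-L)=k$ by \eqref{sorted}, and so $H_t(N-k-L)\ge k$. Testing the total-variation distance on the set $\{\En\le L\}$ and using \eqref{tail}, we get
\begin{equation}\label{lowerineq}
d^{N,k}(t)\ge1-\eps_L-\Pb\big(H_t(N-k-L)\ge k\big).
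\end{equation}
Take $t=g(k_N,c)$, apply Corollary \ref{cor}, and then let $L\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{keyproof}

\subsection{Deleting particles and filling holes}

Let $\eta\in\Omega^{n,m}$. For a binary word $v$ of length $m$, let $\eta\circ v$ be the result of overwriting the ones of $\eta$, from left to right, with the letters of $v$. For a binary word $w$ of length $n-m$, let $\eta\bullet w$ be the result of overwriting the zeros of $\eta$ with $w$ in the same way. For example,
\[
1101001\circ0101=0100001,\qquad 1101001\bullet011=1101111 .
\]
The first operation deletes particles, and the second fills holes.

\begin{prop}\label{commute}
Let $\eta_t$ be an ASEP on $\Omega^{n,m}$ with any initial distribution.
\begin{enumerate}
\item If $v\sim\pi_{m,r}$ is independent of this process, then for each $t$ the configuration $\eta_t\circ v$ has the law at time $t$ of an ASEP started at $\eta_0\circ v$.
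\item If $w\sim\pi_{n-m,r}$ is independent of this process, then for each $t$ the configuration $\eta_t\bullet w$ has the law at time $t$ of an ASEP started at $\eta_0\bullet w$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\eta^x$ for $\eta$ with the letters at $x$ and $x+1$ exchanged. Let $\lambda_x(\eta)$ be $p$ if these letters are $10$, $q$ if they are $01$, and $0$ otherwise. The generator of ASEP is $G=\sum_xG_x$, where $G_x\phi(\eta)=\lambda_x(\eta)(\phi(\eta^x)-\phi(\eta))$.

For a function $\phi$ on $\Omega^{n,r}$, put $K\phi(\eta)=\sum_v\pi_{m,r}(v)\phi(\eta\circ v)$. Part (1) says that $e^{tG}K=Ke^{tG}$. It is therefore enough to check that the two expressions
\begin{align*}
G_xK\phi(\eta)&=\sum_v\pi_{m,r}(v)\,\lambda_x(\eta)\big(\phi(\eta^x\circ v)-\phi(\eta\circ v)\big),\\
KG_x\phi(\eta)&=\sum_v\pi_{m,r}(v)\,\lambda_x(\eta\circ v)\big(\phi((\eta\circ v)^x)-\phi(\eta\circ v)\big)
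\end{align*}
are equal. We distinguish cases by the number of particles of $\eta$ on the bond $(x,x+1)$.

If there is none, both sums vanish.

If there is one, then $\eta^x\circ v=(\eta\circ v)^x$, because a jump does not change the order of the particles. When $v$ keeps this particle, the two rates are equal. When $v$ deletes it, both differences of $\phi$ are zero. So the sums agree term by term.

If there are two, say the $i$-th and $(i+1)$-st from the left, the first sum vanishes. The second equals
\[
\sum_v\pi_{m,r}(v)\,\lambda_i(v)\big(\phi(\eta\circ v^i)-\phi(\eta\circ v)\big).
\]
Here the terms for $v$ and $v^i$ cancel, by the detailed balance relation $\pi_{m,r}(v)\lambda_i(v)=\pi_{m,r}(v^i)\lambda_i(v^i)$. This proves (1).

For (2), let $\eta^*$ be the word $\eta$ read backwards with zeros and ones interchanged. This map takes ASEP to ASEP and preserves the energy, so $w^*\sim\pi_{n-m,\,n-m-r}$. Since $(\eta\bullet w)^*=\eta^*\circ w^*$, part (2) follows from part (1).
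\end{proof}

\subsection{Comparison with step initial data}

\begin{proof}[Proof of Theorem \ref{key}]
Fix $M>L$ and write $\eta_t=\eta^M_t$. This process has $k+M$ particles on the $N+2M$ sites of $J_M$. Take
\[
v\sim\pi_{k+M,\,k},\qquad w\sim\pi_{N-k+2M,\,M},
\]
independent of each other and of the clocks. Let $\zeta_t$ be the ASEP on $J_M$ started at $\zeta_0=(\eta_0\circ v)\bullet w$. Thus $\zeta_0$ arises from $\eta_0$ by deleting $M$ particles and then filling $M$ holes. The two parts of Proposition \ref{commute} give
\begin{equation}\label{identity}
\zeta_t\overset{d}{=}(\eta_t\circ v)\bullet w .
\end{equation}

\smallskip
\emph{Step 1: $\En(\xi^0_t)\le\En(\zeta_t)$.}
We claim that $h_{\zeta_t}\le h_{\xi^0_t}+M$ on $[0;N]$. This is true at time $0$, because $h_{\eta_0}=h_{\xi^0}$ on $[0;N]$, deleting particles does not raise heights, and filling $M$ holes raises them by at most $M$. It is true at $x=0$ for all $t$, because $\zeta_t$ has $k+M$ particles. It is true at $x=N$ for all $t$, because $J_M$ has $M$ sites to the right of $N$. Proposition \ref{compare} proves the claim.

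On $[0;N]$, the ground state of $\zeta_t$ has height
\[
\min\{k+M,\,N+M-x\}=h_{\xi^1}(x)+M .
\]
So each term of \eqref{area} for $\xi^0_t$ is at most the corresponding term for $\zeta_t$, and the other terms for $\zeta_t$ are nonnegative. Step 1 follows.

\smallskip
\emph{Step 2: if $h_{\eta_t}(N-k+L)\ge k+L$, $\En(v)\le L$ and $\En(w)\le L$, then $(\eta_t\circ v)\bullet w$ has energy at most $L$.}
By \eqref{sorted}, the particles that $v$ keeps are among the $k+L$ rightmost particles of $\eta_t$. These all lie to the right of $N-k+L$. Hence the first $\ell:=N-k+M+L$ letters of $\eta_t\circ v$ are zeros.

The word $w$ has $N-k+M$ zeros, and by \eqref{sorted} they are all among its first $\ell$ letters. Therefore $(\eta_t\circ v)\bullet w$ consists of the first $\ell$ letters of $w$, followed only by ones. Its energy is $\En(w)\le L$.

\smallskip
Combining Step 1, \eqref{identity}, Step 2 and \eqref{tail}, we obtain
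\[
\Pb\big(\En(\xi^0_t)\le L\big)\ge\Pb\big(\En(\zeta_t)\le L\big)\ge\Pb\big(h_{\eta^M_t}(N-k+L)\ge k+L\big)-2\eps_L .
\]
Letting $M\to\infty$ and using \eqref{approx} completes the proof.
\end{proof}

\end{document}
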